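# Which finite Weyl groupoids come from Nichols algebras? The answer in rank at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuntz and Lentner proved that every restriction of a Weyl arrangement is the root system of a Nichols algebra. They asked whether every finite Weyl groupoid occurs for a Nichols algebra in some braided category. We show that the answer is no, and we prove the converse of their theorem in rank at least three, over any field and in any braided tensor category. Exactly 38 irreducible finite Weyl groupoids of rank at least three do not occur.

## 1. Introduction

A *root system* in this paper is the set of roots of a crystallographic arrangement, or equivalently of a finite Weyl groupoid [Cu]. Root systems are considered up to linear isomorphism. A *Weyl restriction* is the reduced root system obtained by restricting a Weyl arrangement to an intersection of its hyperplanes. The whole space is allowed as an intersection.

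### Previously known results

**Theorem A** (Cuntz–Heckenberger [CH12]). *There are exactly 55 irreducible root systems of rank three.*

Five of them belong to infinite series. The other 50 are called sporadic, and we number them as in [CH15].

**Theorem B** (Cuntz–Lentner [CL, §§3.2, 4.3, 4.5]).

1. *Every Weyl restriction is the root system of a finite-dimensional Nichols algebra over a complex Hopf algebra.*
2. *Every irreducible root system of rank at least four is a Weyl restriction.*
3. *In rank three, exactly 17 irreducible root systems are Weyl restrictions: the five in the series and the sporadic ones numbered 1, 2, 3, 6, 7, 8, 9, 13, 14, 15, 20, 23.*

Cuntz and Lentner ask whether some Weyl groupoid fails to come from a Nichols algebra, and whether such groupoids can be characterized [CL, Question 1.1 and §4.5].

The classifications for diagonal type [He] and over non-abelian groups [HV] exclude many root systems in those particular categories. They do not answer the question, since Theorem B realizes six rank-three systems that they exclude. To my knowledge, no finite root system had been excluded over all Hopf algebras, and the remaining 38 cases in rank three were undecided.

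### The new result

By a *braided tensor category* we mean an essentially small abelian rigid braided monoidal category, linear over a field, whose objects have finite length. The main example is the category of finite-dimensional Yetter–Drinfeld modules over a Hopf algebra with bijective antipode.

**Main Theorem.** *For an irreducible root system $R$ of rank at least three, the following are equivalent.*

* *(a) $R$ is the root system of the Nichols algebra of a semisimple object in some braided tensor category over some field.*
* *(b) $R$ is the root system of a finite-dimensional Nichols algebra over a complex Hopf algebra.*
* *(c) $R$ is a Weyl restriction.*

*Thus exactly 38 such root systems do not come from Nichols algebras. They are the sporadic systems of rank three numbered 4, 5, 10–12, 16–19, 21, 22 and 24–50.*

The new implication is (a)⇒(c). In (a), the Nichols algebra may be infinite-dimensional, the category need not be semisimple or have a fibre functor, and the characteristic is arbitrary. Rank two is not treated here and remains open.

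We prove two obstructions in §4. The first uses centralizers in a braided category, and the second uses an identity among braids on four strands. In §6 we exhibit 38 inequivalent root systems of rank three. The first obstruction excludes 37 of them and the second excludes the last. This part can be checked by hand. The computer-assisted counts in Theorems A and B are used only to conclude that no other cases remain.

The first obstruction resembles an argument of Cuntz and Mühlherr [CM]. They show that the same 38 systems are not generalized root systems in the Euclidean sense of Dimitrov and Fioresi, by finding a root orthogonal to a spanning set. Their argument needs an inner product, which a general Nichols algebra does not provide.

## 2. Preliminaries

### Root systems

Let $R$ be a finite spanning subset of the dual of a real vector space, with $R\cap\mathbb R\alpha=\{\pm\alpha\}$ for all $\alpha\in R$. For a chamber $K$ of the arrangement $\{\ker\alpha\}$, let $\Delta^K\subset R$ be the set of inward normals of its walls. Then $R$ is a root system if every $\Delta^K$ is a basis and $R\subset\mathbb Z\Delta^K$.

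A *plane* is a two-dimensional subspace $\Pi$ spanned by elements of $R$. Its *size* is $|R\cap\Pi|/2$. The set $R\cap\Pi$ is cyclically ordered by angle. We call two non-proportional roots $\alpha,\beta$

* *adjacent* if $\alpha$ and one of $\pm\beta$ are consecutive in their plane;
* *orthogonal*, written $\alpha\perp\beta$, if their plane has size 2;
* *linked* if they are adjacent and their plane has size at least 3.

No inner product is involved. Orthogonal roots are adjacent.

We use two standard facts ([CH12, §2], [Cu]).

**(F1)** If $\alpha,\beta$ are consecutive in their plane, then $\{\alpha,-\beta\}\subset\Delta^K$ for some chamber $K$.

**(F2)** For distinct $\alpha,\beta\in\Delta^K$, put $m_{\alpha\beta}=\max\{j:\beta+j\alpha\in R\}$. Crossing the wall $\ker\alpha$ replaces $\alpha$ by $-\alpha$ and each other $\beta$ by $\beta+m_{\alpha\beta}\alpha$. The two neighbours of $\alpha$ in the plane of $\alpha,\beta$ are $-\beta$ and $\beta+m_{\alpha\beta}\alpha$. In particular, $m_{\alpha\beta}=0$ if and only if $\alpha\perp\beta$.

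### Nichols algebras

Let $\mathcal C$ be a braided tensor category, assumed strict, with braiding $c$. We write $\sigma_i$ for the braiding of the factors in positions $i,i+1$ of a tensor product. Operators are composed from right to left.

The Nichols algebra $\mathcal B(V)$ is, in each degree, the image of the quantum symmetrizer. For objects $X,B$, the subobject $(\operatorname{ad}X)^m(B)\subset\mathcal B(X\oplus B)$ is a quotient of $X^{\otimes m}\otimes B$. We need the following formulas, which are special cases of one in [HS10]:

$$(\operatorname{ad}X)(B)\cong\operatorname{im}(1-\sigma_1^2)\subset X\otimes B,\tag{1}$$

$$(\operatorname{ad}X)^2(B)\cong\operatorname{im}\big[(1+\sigma_1)(1-\sigma_2^2\sigma_1)(1-\sigma_2^2)\big]\subset X\otimes X\otimes B.\tag{2}$$

They hold in any $\mathcal C$. Indeed, the two iterated commutators are $1-\sigma_1$ and $(1-\sigma_2\sigma_1)(1-\sigma_2)$. The two symmetrizers are $1+\sigma_1$ and $(1+\sigma_1)(1+\sigma_2+\sigma_2\sigma_1)$. Now use the identity
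$$(1+\sigma_2+\sigma_2\sigma_1)(1-\sigma_2\sigma_1)=(1-\sigma_2^2\sigma_1)(1+\sigma_2),$$
which follows from the braid relation.

Put $m(X,B)=\sup\{m:(\operatorname{ad}X)^m(B)\neq0\}$. Let $M=(M_i)$ be a finite tuple of simple objects, and write $\mathcal B(M)=\mathcal B(\bigoplus_i M_i)$. If $m(M_i,M_j)<\infty$ for all $j\ne i$, the reflection $\rho_iM$ is defined by
$$(\rho_iM)_i=M_i^*,\qquad(\rho_iM)_j=(\operatorname{ad}M_i)^{m(M_i,M_j)}(M_j).$$

**Reflection theorem** ([AHS], [HS13] for Yetter–Drinfeld modules; [Li] in general). *The entries of $\rho_iM$ are simple. With $N=\mathcal B(M)^{\operatorname{co}\mathcal B(M_i)}$, there are isomorphisms of objects*
$$\mathcal B(M)\cong N\otimes\mathcal B(M_i),\qquad\mathcal B(\rho_iM)\cong N\otimes\mathcal B(M_i^*).\tag{3}$$

If each $M_j$ is assigned a degree in a lattice, these isomorphisms can be taken graded. To see this, apply the theorem in the category of graded objects of $\mathcal C$.

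Let $R$ be a root system, and let $M$ be indexed by $\Delta^{K_0}$. For a gallery $g$ from $K_0$ to $K$, reflect $M$ successively at the walls crossed by $g$. By (F2), this gives a tuple $M^g$ indexed by $\Delta^K$. We say that $M$ *realizes* $R$ if, for every $g$, these reflections are defined and
$$m(M^g_\alpha,M^g_\beta)=m_{\alpha\beta}\qquad\text{for all distinct }\alpha,\beta\in\Delta^K.$$
This says that the Cartan matrices of the iterated reflections of $M$ are those of $R$. It is the meaning of (a) in the Main Theorem. It holds whenever $R$ is the root system of $\mathcal B(M)$ in the sense of [HS10] and [CL].

## 3. Root objects

For Yetter–Drinfeld modules the next lemma is part of the theory in [HS10]. We give a proof that uses only the reflection theorem.

**Lemma 1.** *Suppose that $M$ realizes $R$. There are simple objects $M_\alpha$, for $\alpha\in R$, such that $M_{-\alpha}\cong M_\alpha^*$, and $M^g_\alpha\cong M_\alpha$ whenever $g$ ends at a chamber $K$ with $\alpha\in\Delta^K$.*

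*Proof.* The Grothendieck ring $G$ of $\mathcal C$ is commutative. Duality induces an involution on it, since $V^{**}\cong V$ in a braided category.

For a basis $\Delta$, every series $F\in G[[\mathbb N_0\Delta]]$ with constant term 1 has a unique expansion
$$F=\prod_{\lambda\neq0}\big(1+e_\lambda(F)x^\lambda\big).$$
Indeed, $e_\lambda$ is determined recursively. It is the coefficient of $x^\lambda$ in $F$, minus the sum of the products $e_{\lambda_1}\cdots e_{\lambda_j}$ over all sets of $j\geq2$ distinct nonzero degrees with sum $\lambda$. If $F$ is supported in a submonoid $\Gamma$, this recursion shows that $e_\lambda(F)$ vanishes outside $\Gamma$ and can be computed within $\Gamma$.

Let $g$ end at $K$. Give $M^g_\alpha$ degree $\alpha$, and let $F^g\in G[[\mathbb N_0\Delta^K]]$ be the graded class of $\mathcal B(M^g)$. For a root $\beta$ that is positive on $K$, put
$$e^g(\beta)=e_\beta(F^g),\qquad e^g(-\beta)=e^g(\beta)^*.$$
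For $\alpha\in\Delta^K$ we have $e^g(\alpha)=[M^g_\alpha]$.

Extend $g$ to $g'$ by crossing the wall $\ker\alpha$ into a chamber $K'$. By (3), the graded class $F_N$ of $N$ is supported in $\Gamma=\mathbb N_0\Delta^K\cap\mathbb N_0\Delta^{K'}$, and $\Gamma\cap\mathbb Z\alpha=0$. Also by (3), $F^g$ is $F_N$ times a series in $x^\alpha$, and $F^{g'}$ is $F_N$ times a series in $x^{-\alpha}$.

Uniqueness of the expansion gives $e^{g'}(\beta)=e^g(\beta)$ for all roots $\beta\ne\pm\alpha$. The same holds for $\beta=\pm\alpha$, because $M^{g'}_{-\alpha}=(M^g_\alpha)^*$.

So $e^g$ does not depend on $g$. Every root lies in some $\Delta^K$, and a simple object is determined by its class in $G$. ∎

Consequently, for distinct $\alpha,\beta\in\Delta^K$,
$$m(M_\alpha,M_\beta)=m_{\alpha\beta},\qquad M_{\beta+m_{\alpha\beta}\alpha}\cong(\operatorname{ad}M_\alpha)^{m_{\alpha\beta}}(M_\beta).\tag{4}$$

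Following Müger [Mü], say that $U$ *centralizes* $V$ if $c_{V,U}c_{U,V}=\mathrm{id}$. This relation is symmetric.

The objects centralized by $U$ are closed under subquotients, tensor products and duals. For subquotients, use naturality of $c$ and exactness of $\otimes$. For the other two, note that $c_{U,-}$ and $c_{-,U}^{-1}$ are both half-braidings. The values of a half-braiding on $V\otimes V'$ and on $V^*$ are determined by its values on $V$ and $V'$.

**Lemma 2.** *Suppose that $M$ realizes $R$, and let $\alpha,\beta$ be adjacent roots.*

1. *$M_\alpha$ centralizes $M_\beta$ if and only if $\alpha\perp\beta$.*
2. *An object that centralizes $M_\alpha$ and $M_\beta$ centralizes $M_\eta$ for every root $\eta$ in the plane of $\alpha,\beta$.*

*Proof.* Both statements are unaffected by changing the signs of the roots.

For the first, we may assume $\alpha,\beta\in\Delta^K$ by (F1). By (1), the two objects centralize each other exactly when $m(M_\alpha,M_\beta)=0$. Now apply (4) and (F2).

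For the second, list the roots of the plane in cyclic order as $\beta_0=\alpha$, $\beta_1=\pm\beta$, $\beta_2,\dots$. By (F1), (F2) and (4), $M_{\beta_{i+1}}$ is a quotient of $M_{\beta_i}^{\otimes m}\otimes M_{\beta_{i-1}}^*$ for some $m\geq0$. The claim follows by induction on $i$. ∎

## 4. Two obstructions

**Proposition 3.** *Suppose that $R$ contains roots $\gamma,\alpha,\beta,\eta$ such that*

* *$\gamma\perp\alpha$ and $\gamma\perp\beta$;*
* *$\alpha,\beta$ are adjacent and $\eta$ lies in their plane;*
* *$\gamma,\eta$ are linked.*

*Then $R$ has no realization.*

*Proof.* In a realization, $M_\gamma$ centralizes $M_\alpha$ and $M_\beta$ by Lemma 2(1). It therefore centralizes $M_\eta$ by Lemma 2(2). This contradicts Lemma 2(1) for the linked pair $\gamma,\eta$. ∎

The second obstruction transfers a Serre relation from one object to another.

**Lemma 4.** *Let $X$ be simple and let $A,B$ be objects. Let $Y\subset A\otimes X$ and $W\subset X\otimes B$ be the images of $1-\sigma_1^2$. Suppose that $Y\neq0$, that $A$ centralizes $W$, and that $B$ centralizes $Y$. If $(\operatorname{ad}X)^2(A)=0$, then $(\operatorname{ad}X)^2(B)=0$.*

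*Proof.* On $A\otimes X\otimes X\otimes B$, put $E=(1-\sigma_1^2)(1-\sigma_3^2)$. Its image is $Y\otimes W$.

By naturality, $\sigma_3\sigma_2$ maps $A\otimes X\otimes W$ into $A\otimes W\otimes X$. There $\sigma_1\sigma_2^2\sigma_1$ is the double braiding of $A$ and $W$, which is the identity. Similarly, $\sigma_1\sigma_2$ maps $Y\otimes X\otimes B$ into $X\otimes Y\otimes B$, where $\sigma_3\sigma_2^2\sigma_3$ is the identity.

With $D=\sigma_2^2\sigma_1\sigma_3\sigma_2E$, these two statements read
$$\sigma_1D=\sigma_3\sigma_2E,\qquad\sigma_3D=\sigma_1\sigma_2E.$$
Apply $\sigma_3$ to the first equation and $\sigma_1$ to the second. Since $\sigma_1$ and $\sigma_3$ commute,
$$\sigma_3^2\sigma_2E=\sigma_1^2\sigma_2E.\tag{5}$$

Define
$$S_A=(1+\sigma_2)(1-\sigma_1^2\sigma_2)(1-\sigma_1^2),\qquad S_B=(1+\sigma_2)(1-\sigma_3^2\sigma_2)(1-\sigma_3^2).$$
Equation (5) gives
$$S_A(1-\sigma_3^2)=S_B(1-\sigma_1^2).$$

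Conjugation by $\sigma_1\sigma_2\sigma_1$ exchanges $\sigma_1$ and $\sigma_2$. It turns $S_A$ into the operator (2) for $X,A$, tensored with $\mathrm{id}_B$. Hence $S_A=0$, and so $S_B$ vanishes on $Y\otimes X\otimes B$.

Now $S_B=\mathrm{id}_A\otimes S$, where $S$ is the operator (2) for $X,B$. Let $\varphi:A^*\otimes Y\to X$ be adjoint to the inclusion $Y\subset A\otimes X$. By adjunction,
$$S\circ(\varphi\otimes\mathrm{id}_{X\otimes B})=0.$$
The map $\varphi$ is nonzero and $X$ is simple, so $\varphi$ is an epimorphism. Therefore $S=0$. ∎

**Proposition 5.** *Suppose that each of $\{\xi,\alpha\}$ and $\{\xi,\beta\}$ is a pair of simple roots of some chamber of $R$, and that*
$$m_{\xi\alpha}=1,\qquad m_{\xi\beta}\geq2,\qquad m_{\beta\xi}=1,\qquad\alpha\perp\beta+\xi,\qquad\beta\perp\alpha+\xi.$$
*Then $R$ has no realization.*

*Proof.* In a realization, take $X=M_\xi$, $A=M_\alpha$ and $B=M_\beta$. The braiding identifies the images of $1-\sigma_1^2$ on $U\otimes V$ and on $V\otimes U$. So (1) and (4) give $Y\cong M_{\alpha+\xi}$ and $W\cong M_{\beta+\xi}$.

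By Lemma 2(1), the hypotheses of Lemma 4 hold. Since $m_{\xi\alpha}=1$, that lemma gives $m_{\xi\beta}\leq1$, a contradiction. ∎

## 5. Recognizing root systems of rank three

Let $R\subset\mathbb R^3$ be a spanning set of $n$ pairwise non-proportional pairs $\pm\alpha$. Call a plane *good* if, for each of its roots, the sum of the two neighbours is an integer multiple of that root. Planes of size 2 are good.

An *ear* of a plane is a root equal to the sum of its two neighbours. Deleting an ear and its negative from a good plane leaves a good plane.

Give a plane of size $k$ the *weight* $\binom k2+k-3$:

| size | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| weight | 0 | 3 | 7 | 12 | 18 | 25 | 33 |

**Lemma 6.** *Suppose we list some distinct planes of $R$, and some of the pairs $\pm\alpha$ in each. Suppose that the weights, computed from the listed pairs, add up to $\binom n2-3$. Then the list contains every plane of size at least 3, with all its roots. If moreover the listed planes are good, then $R$ is a root system.*

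*Proof.* We use Melchior's argument [Me]. Let $k$ run over the sizes of all planes. The line arrangement of $R$ in $\mathbb{RP}^2$ has $f_0=\sum1$ vertices, $f_1=\sum k$ edges and $f_2=1-f_0+f_1$ regions. We have $3f_2\leq2f_1$, with equality exactly when all regions are triangles. This inequality says $\sum(k-3)\leq-3$.

Since $\sum\binom k2=\binom n2$, the total weight is at most $\binom n2-3$, with equality exactly for simplicial arrangements. The weight is nonnegative and strictly increasing in $k\geq2$. So the list is complete and the arrangement is simplicial.

Let $K,K'$ be chambers adjacent across $\ker\alpha$, where $\alpha\in\Delta^K$. For $\beta\in\Delta^K\setminus\{\alpha\}$, let $\beta'\in\Delta^{K'}\setminus\{-\alpha\}$ define the same edge of the common facet. Then $-\beta$ and $\beta'$ are the two neighbours of $\alpha$ in their plane. Goodness gives $\beta'-\beta\in\mathbb Z\alpha$.

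Hence the lattice $\mathbb Z\Delta^K$ does not depend on $K$. It contains $R$, because every root lies in some $\Delta^K$. ∎

Because of this lemma, a reader checking the tables below does not have to search for omitted planes.

## 6. Thirty-eight root systems

We write $21\bar1$ for $(2,1,-1)$. Roots are always included or deleted together with their negatives.

Each row of a table of planes represents one orbit under the stated group, and "#" is the number of planes in that orbit. The roots are listed in angular order, with the last followed by the negative of the first. Thus the first and last entries are adjacent. Goodness of each row is checked by adding neighbours.

The planes of a subset are obtained by deleting entries from the rows. For every subset below, each surviving plane of size at least 3 is obtained by deleting ears one at a time. It is therefore good.

We write $t=(t_3,t_4,\dots)$, where $t_k$ is the number of listed planes of size $k$. The subscript in the name of a set is its number $n$ of pairs of roots. In every case the total weight equals $\binom n2-3$, so Lemma 6 shows that the set is a root system.

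### 6.1. Family P: three systems

The group consists of all signed permutations. Let $P_{37}$ be the union of the orbits of $100,110,111,210,211$.

| row | normal | # | roots |
|---|---|---|---|
| 1 | $001$ | 3 | $100,210,110,120,010,\bar120,\bar110,\bar210$ |
| 2 | $01\bar1$ | 6 | $100,211,111,011,\bar111,\bar211$ |
| 3 | $1\bar1\bar1$ | 4 | $110,211,101,1\bar12,0\bar11,\bar1\bar21$ |
| 4 | $01\bar2$ | 12 | $100,121,021,\bar121$ |
| 5 | $1\bar21$ | 12 | $10\bar1,210,111,012$ |
| 6 | $2\bar31$ | 24 | $111,21\bar1,10\bar2$ |
| 7 | $11\bar3$ | 12 | $1\bar10,211,121$ |
| 8 | $22\bar1$ | 12 | $1\bar10,102,012$ |
| 9 | $12\bar4$ | 24 | $021,211,2\bar10$ |

| set | definition | $t$ | weight |
|---|---|---|---|
| $P_{37}$ | as above | $(72,24,0,10,0,3)$ | 663 |
| $P_{34}$ | $P_{37}$ without $211,121,112$ | $(63,18,6,4,0,3)$ | 558 |
| $P_{12}$ | orbits of $100,110,111$, without the single pair $\pm111$ | $(7,6)$ | 63 |

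For $P_{34}$, each deleted root lies on one plane from each of rows 2, 3 and on two from each of rows 4, 6, 7, 9. Two deleted roots share a plane only in row 7. For $P_{12}$, only rows 1–3 contribute.

### 6.2. Family Q: nine systems

The group is the same. Let $Q_{25}$ be the union of the orbits of $200,220,111,311$.

| row | normal | # | roots |
|---|---|---|---|
| 1 | $001$ | 3 | $200,220,020,\bar220$ |
| 2 | $01\bar1$ | 6 | $200,311,111,022,\bar111,\bar311$ |
| 3 | $1\bar21$ | 12 | $20\bar2,31\bar1,111,\bar113$ |
| 4 | $1\bar1\bar1$ | 4 | $220,202,0\bar22$ |
| 5 | $01\bar3$ | 12 | $200,131,\bar131$ |
| 6 | $11\bar4$ | 12 | $2\bar20,311,131$ |

In the third column below, $k^j$ means $j$ planes of size $k$. Semicolons separate the six rows, and a dash means that no plane of size at least 3 survives. Signs $\pm$ are independent.

| set | definition | sizes by row | $t$ | weight |
|---|---|---|---|---|
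| $Q_{25}$ | as above | $4^3;6^6;4^{12};3^4;3^{12};3^{12}$ | $(28,15,0,6)$ | 297 |
| $Q_{22}$ | $Q_{25}$ without $311,131,113$ | $4^3;6^35^3;4^63^6;3^4;3^6;3^9$ | $(25,9,3,3)$ | 228 |
| $Q_{21}$ | $Q_{25}$ without $311,31\bar1,131,13\bar1$ | $4^3;6^25^4;4^63^4;3^4;3^6;3^6$ | $(20,9,4,2)$ | 207 |
| $Q_{20}$ | $Q_{21}$ without $113$ | $4^3;6^15^5;4^43^6;3^4;3^4;3^6$ | $(20,7,5,1)$ | 187 |
| $Q'_{21}$ | $Q_{25}$ without $(\pm1,3,\pm1)$ | $4^3;6^44^2;4^43^8;3^4;3^8;3^4$ | $(24,9,0,4)$ | 207 |
| $Q_{18}$ | $Q'_{21}$ without $311,31\bar1,220$ | $4^23^1;6^15^34^2;4^23^8;3^2;3^5;3^2$ | $(18,6,3,1)$ | 150 |
| $Q_{16}$ | $Q_{18}$ without $3\bar11,3\bar1\bar1$ | $4^23^1;6^15^14^4;3^8;3^2;3^4;-$ | $(15,6,1,1)$ | 117 |
| $Q_{15}$ | $Q_{16}$ without $2\bar20$ | $4^2;5^24^4;3^8;-;3^4;-$ | $(12,6,2)$ | 102 |
| $Q_{14}$ | $Q_{15}$ without $02\bar2$ | $4^13^1;5^24^33^1;3^6;-;3^4;-$ | $(12,4,2)$ | 88 |

### 6.3. Family T: eight systems

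The group is generated by sign changes and the exchange of the first two coordinates. Let $T_{21}$ be the union of the orbits of $110,200,310,101,211,002$.

| row | normal | # | roots |
|---|---|---|---|
| 1 | $001$ | 1 | $200,310,110,130,020,\bar130,\bar110,\bar310$ |
| 2 | $1\bar1\bar1$ | 4 | $110,211,101,0\bar11,\bar1\bar21$ |
| 3 | $01\bar1$ | 4 | $200,211,011,\bar211$ |
| 4 | $010$ | 2 | $200,101,002,\bar101$ |
| 5 | $01\bar2$ | 4 | $200,121,\bar121$ |
| 6 | $1\bar20$ | 4 | $002,211,21\bar1$ |
| 7 | $11\bar3$ | 4 | $1\bar10,211,121$ |
| 8 | $1\bar31$ | 8 | $310,211,\bar101$ |
| 9 | $1\bar35$ | 8 | $310,121,\bar211$ |

Each of $310,130,\bar130,\bar310$ lies on the plane of row 1 and on two planes from each of rows 8, 9. The root $002$ lies on all planes of rows 4, 6.

| set | deleted from $T_{21}$ | $t$ | weight |
|---|---|---|---|
| $T_{21}$ | nothing | $(28,6,4,0,0,1)$ | 207 |
| $T_{20}$ | $130$ | $(24,6,4,0,1)$ | 187 |
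| $T'_{20}$ | $002$ | $(26,4,4,0,0,1)$ | 187 |
| $T_{19}$ | $\bar130,\bar310$ | $(20,6,4,1)$ | 168 |
| $T'_{19}$ | $130,\bar310$ | $(20,6,4,1)$ | 168 |
| $T''_{19}$ | $130,\bar130$ | $(20,6,4,1)$ | 168 |
| $T_{18}$ | $130,\bar130,\bar310$ | $(16,6,5)$ | 150 |
| $T_{17}$ | $310,130,\bar130,\bar310$ | $(12,7,4)$ | 133 |

### 6.4. Family H: eighteen systems

Work in $\mathbb C\times\mathbb R$. For $k\in\mathbb Z/6$, put $s_k=e^{\pi ik/3}$ and $l_k=s_k+s_{k+1}$. Define
$$a_k=(s_k,0),\quad b_k=(l_k,0),\quad o=(0,1),\quad u_k=(s_k,1),$$
$$v_k=(l_k,1),\quad w_k=(s_k,2),\quad x_k=(2s_k,1),\quad y_k=(s_k,3).$$
The group is the dihedral group of order 12 acting on $\mathbb C$. All linear relations below follow from $s_{k+3}=-s_k$ and $s_{k-1}+s_{k+1}=s_k$.

A plane other than $\mathbb C\times0$ meets $\mathbb C\times\{1\}$ in a line. We record the squared distance $d$ of this line from $o$. It distinguishes all rows except 2 and 3, which visibly differ.

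| row | $d$ | # | roots |
|---|---|---|---|
| 1 | – | 1 | $a_0,b_0,a_1,b_1,a_2,b_2$ |
| 2 | 0 | 3 | $a_0,x_0,u_0,w_0,y_0,o,y_3,w_3,u_3,x_3$ |
| 3 | 0 | 3 | $b_0,v_0,o,v_3$ |
| 4 | 3/4 | 6 | $a_0,v_0,u_1,u_2,v_2$ |
| 5 | 1/4 | 6 | $b_1,u_1,w_0,u_5$ |
| 6 | 9/4 | 6 | $b_1,v_0,v_5$ |
| 7 | 3/16 | 6 | $a_0,w_1,w_2$ |
| 8 | 1/16 | 6 | $b_1,w_1,w_5$ |
| 9 | 3/28 | 12 | $v_0,w_0,y_5,u_4$ |
| 10 | 3 | 6 | $a_2,x_1,v_0,x_0$ |
| 11 | 1 | 6 | $b_1,x_1,u_0,x_5$ |
| 12 | 3/13 | 12 | $x_1,w_0,v_4$ |
| 13 | 1/12 | 6 | $a_0,y_1,y_2$ |
| 14 | 1/36 | 6 | $b_1,y_1,y_5$ |
| 15 | 3/76 | 12 | $v_0,y_0,w_4$ |

We use only proper subsets of these vectors. For $S\subset\mathbb Z/6$, let $H(S)$ consist of $o$, all $a_k,b_k,u_k,v_k,w_k$, and the $x_k$ with $k\in S$. It has $n=25+m$, where $m=|S|$.

Let $q$ be the number of opposite pairs in $S$, and put $p=\binom m2-q$. Each $x_k$ lies on one plane from row 2 and on two from each of rows 10–12. A pair of the $x_k$ shares a plane in row 2 if it is opposite, and in row 10 or 11 otherwise. Hence
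$$t=(30+6m-2p,\ 9+p,\ 6,\ 4-m+q,\ m-2q,\ q).$$
The weight is $297+25m+p+q=\binom{25+m}2-3$, as required.

There are 13 dihedral orbits of subsets $S$, namely $1,1,3,3,3,1,1$ of sizes $0,\dots,6$. Choose one subset from each orbit, with $0\in S$ when $S$ is nonempty. The other five systems are as follows.

| set | definition | $t$ | weight |
|---|---|---|---|
| $H_{31}$ | $H(\emptyset)$ with all $y_k$ | $(42,21,6,1,0,3)$ | 462 |
| $H_{26}$ | $H(\{0,3\})$ without $v_1$ | $(39,10,4,3,0,1)$ | 322 |
| $H_{25}$ | $H(\{0,3\})$ without $v_1,v_4$ | $(34,12,2,3,0,1)$ | 297 |
| $H'_{25}$ | $H(\{0,2,4\})$ without $w_0,w_2,w_4$ | $(30,9,6,4)$ | 297 |
| $H_{12}$ | $o,b_0,b_2$ and all $a_k,u_k$ | $(10,3,1)$ | 63 |

For $H_{26}$ and $H_{25}$, each deleted root affects one plane from row 3 and two from each of rows 4, 6, 9. For $H'_{25}$, each deleted root affects one plane from each of rows 2, 5 and two from each of rows 7, 8, 9. For $H_{12}$, only rows 1, 2, 4, 5 contribute.

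### 6.5. Inequivalence

**Proposition 7.** *These $3+9+8+18=38$ root systems are irreducible and pairwise inequivalent.*

*Proof.* A reducible root system of rank three has a plane of size $n-1$. Here $n\geq12$ and all planes have size at most 8. So the systems are irreducible.

The invariants $n$ and $t$ separate the systems, except among the three T-systems with $n=19$ and among the H-systems with $n\geq25$.

Each of $T_{19},T'_{19},T''_{19}$ has a unique plane of size 6. For its roots $\beta_i$, define $c_i$ by $\beta_{i-1}+\beta_{i+1}=c_i\beta_i$. The three cyclic sequences $(c_i)$ are
$$(2,1,4,1,2,2),\qquad(2,1,3,2,1,3),\qquad(3,1,3,1,3,1).$$
They have different entries, so these three systems are inequivalent.

Each H-system with $n\geq25$ has exactly four planes of size at least 6, namely those of rows 1 and 2. The three planes of row 2 meet in $\mathbb Ro$, and no other three of the four have a common line. An equivalence between two such systems therefore preserves $\mathbb C\times0$ and $\{\pm o\}$.

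After multiplying by $-1$ if necessary, the equivalence fixes $o$. On $\mathbb C\times0$ it is an automorphism of the root system $G_2$ in row 1. So it belongs to our dihedral group. By their definitions, these 17 sets lie in distinct orbits of that group. ∎

### 6.6. Non-realizability

**Proposition 8.** *None of the 38 root systems has a realization in any braided tensor category.*

*Proof.* For all systems except $P_{12}$, the table below gives roots satisfying the hypotheses of Proposition 3.

The last column gives the rows containing the planes of $(\gamma,\alpha)$, $(\gamma,\beta)$, $(\alpha,\beta)$ and $(\gamma,\eta)$, in that order. A dash means that the plane is not listed, so it has size 2 by Lemma 6. In families P, Q and T this can be checked by comparing a cross product with the listed normals. When one of the first two planes is listed, all its other roots are absent from the systems in question.

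| systems | $\gamma$ | $\alpha$ | $\beta$ | $\eta$ | rows |
|---|---|---|---|---|---|
| $P_{37},P_{34}$ | $\bar211$ | $12\bar1$ | $02\bar1$ | $100$ | –, –, 4, 2 |
| $Q_{25},Q'_{21}$ | $311$ | $\bar113$ | $\bar1\bar13$ | $020$ | –, –, 5, 5 |
| $Q_{22},Q_{21},Q_{20},Q_{18}$ | $3\bar11$ | $020$ | $022$ | $002$ | 5, –, 1, 5 |
| $Q_{16},Q_{15},Q_{14}$ | $022$ | $\bar202$ | $\bar1\bar13$ | $1\bar11$ | 4, 6, 3, 3 |
| all T-systems except $T_{17}$ | $310$ | $0\bar11$ | $1\bar21$ | $\bar101$ | –, –, 2, 8 |
| $T_{17}$ | $211$ | $\bar121$ | $\bar12\bar1$ | $002$ | 9, 9, 6, 6 |
| $H(S)$ with $0\in S$; $H_{26},H_{25}$ | $x_0$ | $u_2$ | $w_2$ | $a_2$ | –, –, 2, 10 |
| $H'_{25}$ | $x_0$ | $u_2$ | $v_1$ | $a_1$ | –, –, 4, 10 |
| $H(\emptyset)$ | $v_0$ | $w_2$ | $w_3$ | $a_1$ | 12, 15, 7, 4 |
| $H_{31}$ | $y_0$ | $u_2$ | $v_2$ | $v_0$ | –, –, 4, 15 |
| $H_{12}$ | $u_1$ | $u_5$ | $b_2$ | $u_3$ | 5, 11, 5, 5 |

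For $P_{12}$, take $\xi=001$, $\alpha=11\bar1$ and $\beta=1\bar1\bar1$. The planes of $(\xi,\alpha)$ and $(\xi,\beta)$ have the following roots, up to sign and in angular order:
$$\xi,\ \alpha+\xi,\ \alpha\qquad\text{and}\qquad\xi,\ \beta+2\xi,\ \beta+\xi,\ \beta.$$
By (F1), each of the two pairs consists of simple roots of some chamber. We read off $m_{\xi\alpha}=1$, $m_{\xi\beta}=2$ and $m_{\beta\xi}=1$.

The plane of $\alpha$ and $\beta+\xi=1\bar10$ has normal $112$. The plane of $\beta$ and $\alpha+\xi=110$ has normal $1\bar12$. Both belong to row 5 of family P, so both have size 2 in $P_{12}$. Proposition 5 applies. ∎

## 7. Proof of the Main Theorem

The implication (c)⇒(b) is Theorem B(1), and (b)⇒(a) is immediate.

Assume (a). In rank at least four, (c) holds by Theorem B(2).

In rank three there are 55 irreducible root systems, by Theorem A. By Theorem B, 17 of them are Weyl restrictions, and these are realizable. Propositions 7 and 8 give 38 inequivalent ones that are not realizable. Since $17+38=55$, every realizable one is a Weyl restriction. The numbers listed in the theorem are the complement of those in Theorem B(3). ∎

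**Corollary.** *Suppose that a Nichols algebra in a braided tensor category has a finite irreducible root system of rank at least three. Then all its Cartan integers are at least $-4$. If the rank is three, it has at most 19 positive roots.*

*Proof.* The root system is a restriction of an irreducible Weyl root system $\Phi$. Each of its planes is a restriction of a proper parabolic subsystem of $\Phi$. Hence each $m_{\alpha\beta}$ is bounded by a coefficient of a highest root of such a subsystem. A proper parabolic subsystem has no component $E_8$, so these coefficients are at most 4.

The rank-three Weyl restrictions have at most 19 positive roots; see the table of sporadic systems in [CM]. ∎

Neither bound holds for abstract finite Weyl groupoids. The system $P_{37}$ has 37 positive roots, and the relation $y_0+y_3=6o$ in $H_{31}$ gives a Cartan integer $-6$.
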